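\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\def\N{\mathbb N}
\def\R{\mathbb R}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\cO{\mathcal O}
\def\la{\langle}
\def\ra{\rangle}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title[Krivine's inequality and copies of $c_0$]{Krivine's inequality and copies of $c_0$ in quasi-Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of N.~Kalton states that operators into an L-convex quasi-Banach lattice satisfy Krivine's form of Grothendieck's inequality. We prove that the converse is false, which answers a question recorded by Y.~Raynaud and P.~Tradacete. In a lattice that satisfies this inequality, a linear copy of $c_0$ yields a lattice copy. We show that this conclusion fails for general quasi-Banach lattices: for every $0<p<1$ there is a separable $p$-Banach lattice that contains every separable Banach space isometrically and has no sublattice isomorphic to $c_0$.
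\end{abstract}

\maketitle

\section{Introduction}

Much of the theory of Banach lattices survives the loss of local convexity if one assumes a weak substitute for it, introduced by N.~Kalton \cite{Ka}. A quasi-Banach lattice is \emph{L-convex} if there is $0<\varepsilon<1$ such that, whenever $\|u\|=1$, $0\le x_i\le u$ and $\frac1N\sum_{i=1}^Nx_i\ge(1-\varepsilon)u$, we have $\max_i\|x_i\|\ge\varepsilon$. These are exactly the lattices that are $s$-convex for some $s>0$ \cite[Theorem 2.2]{Ka}.

A central example is Krivine's version \cite{Kr} of Grothendieck's inequality. Following \cite{RT}, a quasi-Banach lattice $Y$ has the \emph{$K_{2,2}$ property} with constant $C$ if
\begin{equation}\label{krivine}
\Big\|\Big(\sum_{i=1}^m|Tx_i|^2\Big)^{1/2}\Big\|\le C\|T\|\,\Big\|\Big(\sum_{i=1}^m|x_i|^2\Big)^{1/2}\Big\|
\end{equation}
for every quasi-Banach lattice $E$, every operator $T\colon E\to Y$ and all $x_1,\dots,x_m\in E$. Kalton proved that L-convex lattices have this property and that some quasi-Banach lattices fail it \cite[Theorem 3.3 and Example 3.5]{Ka}. His work left open whether \eqref{krivine} characterizes L-convexity, and the question is stated explicitly by Y.~Raynaud and P.~Tradacete in \cite[Section 4]{RT}. Our first result answers it.

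\begin{main}\label{A}
There is a quasi-Banach lattice with the $K_{2,2}$ property that is not L-convex. It can be taken to be a $c_0$-sum of finite-dimensional lattices and to be $p$-normable for every $p<1$.
\end{main}

In particular, the interpolation theorems of \cite{RT}, which apply to all lattices with the $K_{2,2}$ property, reach strictly beyond the L-convex case.

The failure of L-convexity in our example comes from a set system that is standard in the theory of pathological submeasures, cf.\ \cite{HC,Ka}. The quasi-norm is built from quantiles of the supremum of a function over the supersets of a random set. To verify \eqref{krivine} we combine Gaussian truncation, familiar from proofs of Grothendieck's inequality, with two tools from percolation theory: Harris' inequality \cite{Ha} and the addition of an independent random set, known as sprinkling.

We then consider a second classical theorem, due to G.~Lozanovsky and P.~Meyer-Nieberg: a Banach lattice with a subspace isomorphic to $c_0$ has a sublattice isomorphic to $c_0$ (see \cite[Chapter 4]{AB}). Versions without local convexity, in particular for lattices of measurable functions, were obtained by L.~Drewnowski and I.~Labuda \cite{DL}. The theorem also holds under the $K_{2,2}$ property (Proposition \ref{bridge}). For arbitrary quasi-Banach lattices it fails, however close $p$ is to $1$.

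\begin{main}\label{B}
Let $0<p<1$ and $s=p/(1-p)$. There is a separable $p$-Banach lattice $Z$ such that:
\begin{enumerate}
\item every separable Banach space is linearly isometric to a subspace of $Z$;
\item every infinite-dimensional closed sublattice of $Z$ has a sublattice isomorphic to $\ell_s$.
\end{enumerate}
In particular, $Z$ contains $c_0$ linearly but not as a sublattice.
\end{main}

The lattice $Z$ is a renorming of $L_s(\nu)$ for an exhaustive submeasure $\nu$. We construct $\nu$ by the method of thin sets, which is due to J.~W.~Roberts \cite{Ro}, was developed by I.~Farah \cite{Fa}, and led M.~Talagrand \cite{Ta} to the solution of Maharam's problem. We adapt it so that linear functions have polynomially decaying tails. This is what makes them belong to a locally bounded lattice.

Section \ref{S2} contains the proof of Theorem \ref{A}. Section \ref{S3}, which is independent of it, contains the proof of Theorem \ref{B} and two open problems.

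\medskip
\textbf{Notation.} Scalars are real and operators are bounded and linear. A $p$-Banach lattice is a quasi-Banach lattice in which $\|x+y\|^p\le\|x\|^p+\|y\|^p$; see \cite{KPR} for background. We write $Q_n=[-1,1]^n$, we denote Hilbert space norms by $\|\cdot\|_2$, and $\gamma$ is a standard Gaussian variable. A submeasure is a monotone subadditive set function that vanishes at $\emptyset$. It is \emph{exhaustive} if it tends to zero along every disjoint sequence.

\section{Krivine's inequality without L-convexity}\label{S2}

We begin with two lemmas on operators from $\ell_1^n$ into Hilbert spaces. Both use the following truncation. Let $V\colon\ell_1^n\to H$ satisfy $\|V\|\le M$, let $g$ be a standard Gaussian vector in the range of $V$, and let $\tau\ge1$. Let $b(j)$ be the point of $[-\tau M,\tau M]$ nearest to $\la g,Ve_j\ra$, and define $V'\colon\ell_1^n\to L_2(\P)$ by
\begin{equation}\label{trunc}
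\la g,Vy\ra=\la b,y\ra+V'y .
\end{equation}
Since $\E(|\gamma|-\tau)_+^2\le e^{-\tau^2/2}$, we have
\[
\|b\|_\infty\le\tau M\qquad\text{and}\qquad\|V'\|\le e^{-\tau^2/4}M .
\]

The first lemma is a form of the Grothendieck--Maurey theorem that operators from $\ell_1$ to $\ell_2$ are $0$-summing \cite{Ma}. We include a proof.

\begin{lem}\label{smallball}
For every $0<\eta<1$ there is $L$ with the following property. For every $n$ and every operator $V$ from $\ell_1^n$ into a Hilbert space, there is a probability $\lambda$ on $Q_n$ such that $\|Vy\|_2\le L\|V\|$ whenever $\lambda\{a:|\la a,y\ra|\le1\}\ge\eta$.
\end{lem}

\begin{proof}
Assume $\|V\|=1$. Put $\beta=\eta/5$ and choose $\tau$ with $e^{-\tau^2/4}\le\beta^2/2$. Starting from $V_0=V$, apply \eqref{trunc} to $V_k$ with $M=(\beta^2/2)^k$, to obtain $g_k$, $b_k$ and $V_{k+1}=V_k'$. Let $t_k$ be uniform on $[-1,1]$, and take all the $g_k$ and $t_k$ independent. Let $\lambda$ be the law of
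\[
a=\frac1{2\tau}\sum_{k\ge0}t_k\beta^{-2k}b_k\in Q_n .
\]

Fix $y$ with $Vy\neq0$. The sequence $\beta^{-2k}\|V_ky\|_2$ tends to zero, so it attains its maximum at some $k$. With $\sigma=\|V_ky\|_2$ we have $\sigma\ge\beta^{2k}\|Vy\|_2$ and $\|V_{k+1}y\|_2\le\beta^2\sigma$. Hence
\[
\P(|\la g_k,V_ky\ra|\le2\beta\sigma)\le2\beta,\qquad \P(|V_{k+1}y|>\beta\sigma)\le\beta .
\]
By \eqref{trunc}, $|\la b_k,y\ra|>\beta\sigma$ with probability at least $1-3\beta$. On this event, conditionally on all variables other than $t_k$, the variable $\la a,y\ra$ is uniform on an interval of length at least $\beta\|Vy\|_2/\tau$. Therefore
\[
\P(|\la a,y\ra|\le1)\le3\beta+\frac{2\tau}{\beta\|Vy\|_2},
\]
and we may take $L=\tau/\beta^2$.
\end{proof}

The bound in Lemma \ref{smallball} depends on $\eta$. The next lemma, an estimate in the spirit of Sudakov's minoration, confines this dependence to a subspace of bounded dimension. For $K\subseteq\R^n$ write
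\[
K^\circ=\{a\in Q_n:|\la a,y\ra|\le1\text{ for all }y\in K\}.
\]

\begin{lem}\label{finitedim}
For every $0<\eta<1$ there is $R\in\N$ with the following property. For every $n$ and every contraction $U$ from $\ell_1^n$ into a Hilbert space $H$, there are probabilities $\lambda_1,\lambda_2$ on $Q_n$ such that, if $K\subseteq\R^n$ and $\lambda_1(K^\circ),\lambda_2(K^\circ)\ge\eta$, then some subspace $F\subseteq H$ with $\dim F\le R$ satisfies $\operatorname{dist}(Uy,F)\le2$ for all $y\in K$.
\end{lem}

\begin{proof}
Let $L$ be given by Lemma \ref{smallball}, and put $\alpha=\P(\gamma>(\tau+1)/2)$. Since $\log\alpha\sim-\tau^2/8$ as $\tau\to\infty$, we can fix $\tau\ge1$ with
\begin{equation}\label{tau}
\eta\alpha>4L^2e^{-\tau^2/2}.
\end{equation}
Take $R\ge8/(\eta\alpha^2)$. Apply \eqref{trunc} to $U$ with $M=1$. Let $\lambda_1$ be the law of $b/\tau$, and let $\lambda_2$ be the probability that Lemma \ref{smallball} associates with $U'$.

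Let $K$ be as in the statement. Since $\lambda_2(K^\circ)\ge\eta$,
\begin{equation}\label{tail}
\E|U'y|^2\le L^2e^{-\tau^2/2}\qquad(y\in K).
\end{equation}
If the conclusion fails, there are $y_1,\dots,y_R\in K$ such that each $Uy_l$ is at distance more than $2$ from the span of the preceding ones. Put $X_l=\la g,Uy_l\ra$ and $B_l=\{|X_l|>\tau+1\}$. Given $X_1,\dots,X_{l-1}$, the variable $X_l$ is Gaussian with standard deviation greater than $2$. So the conditional probability of $B_l$ is at least $\alpha$. The differences $\chi_{B_l}-\P(B_l\mid X_1,\dots,X_{l-1})$ are orthogonal and bounded by $1$. By Chebyshev's inequality, $W=\frac1R\sum_l\chi_{B_l}$ satisfies
\[
\P(W<\alpha/2)\le\frac4{\alpha^2R}\le\frac\eta2 .
\]

The event $\{b/\tau\in K^\circ\}$ has probability at least $\eta$. On it we have $|\la b,y_l\ra|\le\tau$, so $B_l$ implies $|U'y_l|>1$, and hence $W\le\frac1R\sum_l|U'y_l|^2$. Taking expectations and using \eqref{tail}, we obtain $\frac\eta2\cdot\frac\alpha2\le L^2e^{-\tau^2/2}$. This contradicts \eqref{tau}.
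\end{proof}

Let $\mu_\rho$ be the law of a random subset of $\{1,\dots,N\}$ that contains each point independently with probability $\rho$. The union of two independent such sets has law $\mu_{\rho'}$, where $\rho'=1-(1-\rho)^2$. A family of sets is \emph{increasing} if it is closed under taking supersets. Harris' inequality \cite{Ha} states that $\mu_\rho(\bigcap_i\mathcal E_i)\ge\prod_i\mu_\rho(\mathcal E_i)$ for increasing families $\mathcal E_i$.

Let $\Omega$ be a family of subsets of $\{1,\dots,N\}$. For $f\in\R^\Omega$ and any $\omega\subseteq\{1,\dots,N\}$, put
\[
f^\uparrow(\omega)=\max\{|f(\omega')|:\omega\subseteq\omega'\in\Omega\},
\]
with $\max\emptyset=0$. Each family $\{f^\uparrow\le t\}$ is increasing.

\begin{lem}\label{sprinkle}
For every $0<\eta<1$ there is $0<\eta'\le\eta^2$, depending only on $\eta$, with the following property. Let $y\colon\Omega\to\R^n$ be a function and let $U$ be a contraction from $\ell_1^n$ into a Hilbert space. If
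\[
\mu_\rho\big(\la a,y\ra^\uparrow\le1\big)\ge\eta\quad\text{for every }a\in Q_n,
\]
then $\mu_{\rho'}\big((\|Uy\|_2)^\uparrow\le3\big)\ge\eta'$.
\end{lem}

\begin{proof}
Let $R,\lambda_1,\lambda_2$ be given by Lemma \ref{finitedim} for $\eta^2/2$, and put
\[
K_\omega=\{y(\omega'):\omega\subseteq\omega'\in\Omega\}.
\]
By hypothesis, for each $a\in Q_n$ the increasing family $\{\omega:a\in K_\omega^\circ\}$ has measure at least $\eta$. Harris' inequality and Fubini's theorem give
\[
\int\lambda_1(K_\omega^\circ)\lambda_2(K_\omega^\circ)\,d\mu_\rho(\omega)\ge\eta^2 .
\]

Let $\omega_1,\omega_2$ be independent with law $\mu_\rho$. With probability at least $\eta^2/2$, both $\lambda_1(K_{\omega_1}^\circ)$ and $\lambda_2(K_{\omega_1}^\circ)$ are at least $\eta^2/2$. Fix such an $\omega_1$. Let $F$ be the subspace given by Lemma \ref{finitedim} for $K_{\omega_1}$, and let $\mathcal N$ be a $\frac12$-net of its unit sphere with at most $5^R$ points. We have $U^*z\in Q_n$ for $z\in\mathcal N$. By Harris' inequality, all these points belong to $K_{\omega_2}^\circ$ with probability at least $\eta^{5^R}$.

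Suppose this happens, and let $v\in K_{\omega_1\cup\omega_2}\subseteq K_{\omega_1}\cap K_{\omega_2}$. Then $\operatorname{dist}(Uv,F)\le2$. Also $|\la Uv,z\ra|\le1$ for $z\in\mathcal N$, so the orthogonal projection of $Uv$ onto $F$ has norm at most $2$. Thus $\|Uv\|_2\le\sqrt8<3$, and $\eta'=\frac12\eta^{2+5^R}$ works.
\end{proof}

The essential point is that $\eta'$ does not depend on $N$. We can therefore iterate Lemma \ref{sprinkle} a prescribed number of times and choose $N$ afterwards.

\begin{proof}[Proof of Theorem \ref{A}]
We construct finite-dimensional lattices $Y_D$, $D\ge2$, that satisfy \eqref{krivine} uniformly but are not uniformly L-convex.

\step{Step 1. The lattice $Y_D$.}
Put $\rho_1=\eta_1=2^{-D}/D$. For $1\le d<D$ put $\rho_{d+1}=\rho_d'$ and $\eta_{d+1}=\eta_d'$, as in Lemma \ref{sprinkle}. Then $\rho_D\le1/(2D)$. By the law of large numbers we can choose $N$ with
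\begin{equation}\label{N}
\mu_{\rho_D}(|\omega|>N/D)<\eta_D .
\end{equation}
Let $\Omega=\{\omega\subseteq\{1,\dots,N\}:|\omega|\le N/D\}$. For $f\in\R^\Omega$ define $q_0(f)=\|f\|_\infty$ and
\[
q_d(f)=\min\{t\ge0:\mu_{\rho_d}(f^\uparrow\le t)\ge\eta_d\}\qquad(1\le d\le D).
\]
Each $q_d$ is absolutely homogeneous, monotone in $|f|$, and $1$-Lipschitz for the supremum norm. In particular $q_d\le q_0$. Write $d^-=\max(d-1,0)$. We claim that
\begin{equation}\label{triangle}
q_d(f+h)\le q_{d^-}(f)+q_{d^-}(h).
\end{equation}
This is clear for $d\le1$. For $d\ge2$, take independent $\omega_1,\omega_2$ with law $\mu_{\rho_{d-1}}$. With probability at least $\eta_{d-1}^2\ge\eta_d$ we have both $f^\uparrow(\omega_1)\le q_{d-1}(f)$ and $h^\uparrow(\omega_2)\le q_{d-1}(h)$. Evaluating $(f+h)^\uparrow$ at $\omega_1\cup\omega_2$ gives \eqref{triangle}.

Let $Y_D$ be $\R^\Omega$ with the pointwise order and
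\[
\|f\|=\max_{0\le d\le D}D^{\frac dD-1}q_d(f).
\]
By \eqref{triangle}, this is a continuous lattice quasi-norm with
\begin{equation}\label{modulus}
\|f+h\|\le D^{1/D}(\|f\|+\|h\|).
\end{equation}
Note that $D^{1/D}<3/2$.

\step{Step 2. The L-convexity constants degenerate.}
Let $u=\chi_\Omega$. Then $u^\uparrow$ is $1$ on $\Omega$ and $0$ elsewhere. So \eqref{N} gives $q_D(u)=1$, and $\|u\|=1$.

For $i\le N$ let $x_i$ be the indicator of $\{\omega\in\Omega:i\notin\omega\}$. Then $x_i^\uparrow(\omega)=0$ whenever $i\in\omega$, an event of $\mu_{\rho_d}$-measure $\rho_d\ge\eta_d$. Hence $q_d(x_i)=0$ for all $d\ge1$. Thus
\begin{equation}\label{notL}
0\le x_i\le u,\qquad\|x_i\|\le\frac1D,\qquad\frac1N\sum_{i=1}^Nx_i\ge\Big(1-\frac1D\Big)u .
\end{equation}

\step{Step 3. $Y_D$ has the $K_{2,2}$ property with constant $5$.}
Let $y\colon\Omega\to\R^n$, and let $U$ be a contraction from $\ell_1^n$ into a Hilbert space. Then
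\[
q_d(\|Uy\|_2)\le3\sup_{a\in Q_n}q_{d^-}(\la a,y\ra)\qquad(0\le d\le D).
\]
For $d\le1$ this follows from $\|Uy\|_2\le\|y\|_1$. For $d\ge2$ it follows from Lemma \ref{sprinkle} by homogeneity. As $3D^{1/D}<5$, we get
\begin{equation}\label{discrete}
\big\|\,\|Uy\|_2\,\big\|\le5\sup_{a\in Q_n}\|\la a,y\ra\| .
\end{equation}

Now let $T\colon E\to Y_D$ be an operator, let $z_1,\dots,z_m\in E$, and put $e=(\sum_i|z_i|^2)^{1/2}$. We identify the ideal generated by $e$ with a space $C(S)$, in such a way that $e$ is the constant function $1$ (see \cite[Section 2]{RT}). Given $\delta>0$, choose a continuous partition of unity $h_1,\dots,h_n$ and points $s_j\in S$ such that $\tilde z_i=\sum_jz_i(s_j)h_j$ satisfies $|z_i-\tilde z_i|\le\delta e$ for all $i$.

Put $y=(Th_1,\dots,Th_n)$, and define $U\colon\ell_1^n\to\ell_2^m$ by $Ue_j=(z_i(s_j))_{i\le m}$. Then $\|U\|\le1$ and $\|Uy\|_2=(\sum_i|T\tilde z_i|^2)^{1/2}$. For $a\in Q_n$ we have $|\sum_ja_jh_j|\le e$, so $\|\la a,y\ra\|\le\|T\|\|e\|$. Applying \eqref{discrete} and letting $\delta\to0$ gives \eqref{krivine} with $C=5$.

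\step{Step 4. The sum.}
Let $Y$ be the $c_0$-sum of the lattices $Y_D$. By \eqref{modulus} it is a quasi-Banach lattice. Applying Step 3 to each coordinate of an operator shows that $Y$ has the $K_{2,2}$ property. By \eqref{notL} it is not L-convex.

Finally, fix $p<1$. Since $D^{1/D}\to1$, the Aoki--Rolewicz theorem \cite{KPR} shows that the sum over $D\ge D_0$ is $p$-normable when $D_0$ is large. This sum has finite codimension in $Y$, so $Y$ is $p$-normable.
\end{proof}

\section{Linear and lattice copies of $c_0$}\label{S3}

We first record the connection with the previous section. It is not used in the proof of Theorem \ref{B}.

\begin{prop}\label{bridge}
A quasi-Banach lattice $Y$ with the $K_{2,2}$ property that contains $c_0$ linearly also contains it as a sublattice.
\end{prop}

\begin{proof}
If $Y$ has no sublattice isomorphic to $c_0$, then its bounded increasing sequences converge (see \cite{DL}). Let $T\colon c_0\to Y$ be an operator. By \eqref{krivine}, $g_n=(\sum_{j\le n}|Te_j|^2)^{1/2}$ is bounded, so it converges to some $g$. For every $\varepsilon>0$,
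\[
|Te_n|\le\big(2g(g_n-g_{n-1})\big)^{1/2}\le\varepsilon g+\frac{g_n-g_{n-1}}{2\varepsilon}.
\]
Hence $Te_n\to0$, and $T$ is not an embedding.
\end{proof}

Let $X=C(\{0,1\}^\N)$. Put $e_1=1$, and let $e_2,e_3,\dots$ be the indicators of the cylinders $[\sigma1]$, where $\sigma$ runs through the finite binary words in order of length. This is a monotone basis of $X$. Indeed, the partial sum projection $P_n$ replaces a function, on each cylinder $[\sigma]$ of the current partition, by its value at $\sigma00\dots$.

For a finite interval $J\subseteq\N$, let $X_J$ be the span of $(e_n)_{n\in J}$ and let $P_J$ be the basis projection onto it, so that $\|P_J\|\le2$. Let $X_{00}$ be the span of the whole basis.

Put $\Sigma=\{-1,0,1\}$. For $x=\sum_nx(n)e_n\in X_{00}$ and a sequence $w$ defined on the support of $x$, write $\la x,w\ra=\sum_nx(n)w(n)$. Let $\Phi\subseteq\Sigma^\N$ consist of $0$ and the sequences $(e_n(\xi))_n$ with $\xi\in\{0,1\}^\N$. These sequences represent the point evaluations, so $\|x\|=\max_{\phi\in\Phi}|\la x,\phi\ra|$.

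We shall deduce Theorem \ref{B} from the following result.

\begin{thm}\label{submeasure}
For every $r\in\N$ there is an exhaustive submeasure $\nu\le1$ on the clopen subsets of $\Sigma^\N$ such that:
\begin{enumerate}
\item[(a)] $\nu\{\omega:|\la x,\omega\ra|>t\}\le(\|x\|/t)^r$ for all $x\in X_{00}$ and $t>0$;
\item[(b)] if $k\in\N$, $\phi\in\Phi$ and finitely many $y_i\in X_{00}$ satisfy $\sum_i\|y_i\|^r\le2^k-1$, then
\[
\nu\{\omega:|\la y_i,\omega-\phi\ra|\le1\text{ for all }i\}\ge2^{-r}/k .
\]
\end{enumerate}
\end{thm}

\begin{proof}
We define $\nu$ through coverings by weighted sets of two kinds. The first kind ensures (a), and the second ensures exhaustivity. Step 2 shows that a family of small weight can be avoided, which gives (b). Steps 3 and 4 prove exhaustivity. They follow the scheme of Farah's argument as presented in \cite[Section 3]{Ta}, with an additional cancellation argument for the sets of the first kind.

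\step{Step 1. Traps.}
Put $B_1=2$. Given $B_k$, define
\[
t_k=kB_k,\quad d_k=3t_k+1,\quad\theta_k=\big((4d_k)^r+2d_k\big)B_k,\quad B_{k+1}=(22+2\cdot16^r)\theta_k .
\]
Note that $B_k\ge2^k$. Choose $L_k\in\N$ so that among any $L_k$ points of $[-B_k,B_k]^M$, with $M\le(4t_k)^rB_k$, there are two at supremum distance at most $1/(2t_k)$. Choose an increasing sequence $(A_k)$ with $A_k\ge(t_kL_k+4d_k+20)B_k$.

For finite intervals $J$ and all $k\ge1$, we make the following definitions by induction on the length of $J$.
\begin{itemize}
\item A \emph{linear trap} on $J$ is a set $\{w\in\Sigma^J:|\la x,w\ra|>1\}$ with $x\in X_J$. Its weight is $\|x\|^r$.
\item A \emph{thin trap of level $k$} on $J$ is a set $O\subseteq\Sigma^J$, together with intervals $J_1<\dots<J_\ell$ in $J$, $\ell\ge2$, called its \emph{gaps}. We require that for every $i$, and every word $u$ on the part of $J$ preceding $J_i$, the set
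\[
\{w\in\Sigma^{J_i}:uw\text{ has no extension in }O\}
\]
be $k$-rich. The weight of $O$ is $1/k+A_k/\ell$.
\item A subset of $\Sigma^J$ is \emph{$k$-rich} if it is not covered by any finite family of traps on $J$ that has total weight at most $\theta_k$ and whose members are linear or thin of level greater than $k$.
\end{itemize}
The induction is legitimate because gaps are shorter than $J$. The following facts are immediate from the definitions, the first one by induction.
\begin{enumerate}
\item[(T1)] The map $w\mapsto-w$ preserves traps, with their levels and weights.
\item[(T2)] If $J\subseteq J'$, the cylinder in $\Sigma^{J'}$ over a trap on $J$ is a trap with the same level and weight.
\item[(T3)] Let $O$ be a thin trap on $J$ with $\ell$ gaps, of which $\ell'\ge2$ lie in an interval $Q\subseteq J$. For a word $u$ on the part of $J$ preceding $Q$, the set
\[
O(u,Q)=\{w\in\Sigma^Q:uw\text{ has an extension in }O\}
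\]
is a thin trap on $Q$ of the same level. Its weight is at most $\ell/\ell'$ times that of $O$.
\end{enumerate}

We identify sets of words with the cylinders over them. Let $k,m\ge0$ and let $F\subseteq\Sigma^{(m,\infty)}$ be clopen. Define $\psi_{k,m}(F)\in[0,\infty]$ as the infimum of the total weights of the finite families that cover $F$ and consist of traps on some interval $(m,n]$, either linear or thin of level greater than $k$. By (T2), $\psi_{k,m}$ is monotone and subadditive. Put
\[
\nu=\min(1,\psi_{0,0}).
\]
Then (a) holds by definition. By (T2) we also have $\nu(\{u\}\times F)\le\psi_{k,m}(F)$ for every $u\in\Sigma^{[1,m]}$.

\step{Step 2. Avoiding traps.}

\smallskip\noindent\textbf{Claim 1.} \emph{Let $\cO$ be a finite family of thin traps on $J$, of levels at least $k$ and total weight at most $B_k$. Let $\phi\in\Phi$, and let finitely many $x_i\in X_J$ satisfy $\sum_i\|x_i\|^r\le B_k$. Then there is $w\in\Sigma^J\setminus\bigcup\cO$ with $|\la x_i,w-\phi\ra|\le1$ for all $i$.}

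\smallskip
We argue by induction on $h\ge0$, for all $k$ at once, assuming that all levels in $\cO$ are less than $k+h$. If $h=0$, then $\cO$ is empty and we take $w=\phi|_J$.

Let $O_1,\dots,O_t$ be the members of $\cO$ of level $k$. Their weights show that $t\le t_k$ and that each has at least $t_kL_k$ gaps. We can select $L_k$ gaps of each $O_a$ so that the $t$ intervals spanned by these selections are disjoint. This is Roberts' selection lemma \cite[Lemma 2.3]{Ta}: take the first $L_k$ gaps of the trap whose $L_k$-th gap ends first, discard the first $L_k$ gaps of the others, and repeat.

Fix $a$, and let $n_1<\dots<n_{L_k}$ be the integers just before the selected gaps of $O_a$. At most $(4t_k)^rB_k$ of the vectors $x_i$ have norm greater than $1/(4t_k)$. Consider the $L_k$ vectors $(\la P_{n_l}x_i,\phi\ra)_i$, with $i$ restricted to these indices. By the choice of $L_k$, there are $l<l'$ such that $I_a=(n_l,n_{l'}]$ satisfies
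\begin{equation}\label{gap}
|\la P_{I_a}x_i,\phi\ra|\le\frac1{2t_k}
\end{equation}
for these $i$. For the other $i$, \eqref{gap} holds because $\|P_{I_a}\|\le2$. The intervals $I_a$ are disjoint, and $I_a$ begins with a gap $G_a$ of $O_a$. Let $\phi'$ be $0$ on $\bigcup_aI_a$ and equal to $\phi$ elsewhere. Then $|\la x_i,\phi-\phi'\ra|\le1/2$ for all $i$.

Split $J$ into at most $d_k$ intervals: the sets $G_a$, the sets $I_a\setminus G_a$, and the components of the remainder. A member of $\cO$ of level greater than $k$ has $\ell\ge4d_k$ gaps, and fewer than $d_k$ of them meet two pieces. So we can assign it to a piece that contains at least $\ell/(2d_k)\ge2$ of its gaps.

We build $w$ piece by piece, from left to right. Suppose that the word $u$ has been built before the piece $Q$. We require that $w|_Q$ avoid $O(u,Q)$ for every $O$ assigned to $Q$, and that
\[
|\la2d_kP_Qx_i,w-\phi'\ra|\le1\quad\text{for all }i .
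\]
By (T3) these thin traps have total weight at most $2d_kB_k$. Moreover $\sum_i\|2d_kP_Qx_i\|^r\le(4d_k)^rB_k$.

If $Q=G_a$, then $\phi'$ vanishes on $Q$. The requirements then say that $w|_Q$ avoids a family of traps of total weight at most $\theta_k$. They can be met inside the $k$-rich set of words that exclude $O_a$. On any other piece $\phi'$ agrees with $\phi$ or with $0$. Since $\theta_k\le B_{k+1}$, the induction hypothesis at level $k+1$ applies there.

The resulting word avoids $\cO$ and satisfies $|\la x_i,w-\phi'\ra|\le1/2$. This proves Claim 1.

\smallskip
Taking $\phi=0$ in Claim 1 gives
\begin{equation}\label{total}
\psi_{k,m}\big(\Sigma^{(m,\infty)}\big)\ge B_{k+1}.
\end{equation}

To prove (b), consider a finite family of traps of total weight less than $2^{-r}/k$, on an interval $[1,n]$ that supports all the $y_i$. Its thin members have level greater than $k$. The vectors $z_l$ that define its linear members satisfy $\sum_l\|2z_l\|^r<1$, and in particular $|\la z_l,\phi\ra|<1/2$. Apply Claim 1 to the thin members and to the vectors $y_i$ and $2z_l$. We obtain a word that belongs to the set in (b) and avoids the whole family.

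\step{Step 3. Increasing sequences.}
Fix $k\ge1$ and $m\ge0$, and write $\psi=\psi_{k,m}$ and $\theta=\theta_k$.

\smallskip\noindent\textbf{Claim 2.} \emph{Let $F_1\subseteq F_2\subseteq\dots$ be clopen sets with $\psi(F_j)\le\theta$, and let $\eta>0$. There is a clopen set $C$ with $\psi(C)\le(20+2\cdot16^r)\theta$ and $\psi(F_j\setminus C)\le3\eta$ for all $j$.}

\smallskip
Cover $F_j$ by a family on $(m,N_j]$, as in the definition of $\psi$, of total weight at most $2\theta$. We may assume that $N_j\to\infty$ and that $F_j$ depends only on the coordinates in $(m,N_j]$. Let $\cO_j$ be the thin part of this family. Let $(x_i^j)_{i\in\N}$ be the vectors of its linear part, arranged by decreasing norm and completed with zeros. Thus $\|x_i^j\|\le(2\theta/i)^{1/r}$.

Define a measure $\mu_j$ on $\N$ by distributing the weight of each $O\in\cO_j$ equally among the right endpoints of its gaps. For an interval $Q$, let $\cO_j(Q)$ consist of those $O\in\cO_j$ that have at least a tenth of their gaps in $Q$. Its total weight is at most $10\mu_j(Q)$.

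Every $O\in\cO_j$ has at least $20$ gaps, because $2\theta\le B_{k+1}$. Hence, if $(m,N_j]$ is split into at most five intervals, then $O\in\cO_j(Q)$ for one of them. By (T3), for every word $u$,
\begin{equation}\label{restricted}
\sum_{O\in\cO_j(Q)}\operatorname{weight}\big(O(u,Q)\big)\le\min\big(20\theta,\,100\mu_j(Q)\big).
\end{equation}

Since $(F_j)$ is increasing, we may pass to a subsequence. So we assume that $\mu_j$ converges pointwise to a finite measure $\mu$, that $\|x_i^j\|\to\lambda_i$, and that $P_Qx_i^j\to x_{i,Q}$ for every finite interval $Q$. The last convergence is uniform in $i$, by the bound on $\|x_i^j\|$. We have $\|x_{i,Q}\|\le2\lambda_i$ and $\sum_i\lambda_i^r\le2\theta$. For $w\in\Sigma^Q$ put
\[
V_Q(w)=(\la x_{i,Q},w\ra)_{i\in\N}\in c_0 .
\]
Choose positive numbers $\beta_i\to0$ with $\sum_i(2\lambda_i/\beta_i)^r\le\eta$. The set $K=\{v\in c_0:|v_i|\le\beta_i\text{ for all }i\}$ is compact. The linear traps given by the vectors $x_{i,Q}/\beta_i$ show that $\psi(V_Q\notin K)\le\eta$ for every finite interval $Q\subseteq(m,\infty)$.

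Let $\mathcal V$ be a finite $\frac18$-net of $K$. For $v\in\mathcal V$ put
\[
S(Q,v)=\{w\in\Sigma^Q:\|V_Q(w)-v\|_\infty\le1/8\}.
\]
Call $v$ \emph{negligible} if $\psi(S(Q,v))\to0$ as $\min Q\to\infty$. There is $\kappa>0$ such that, for each non-negligible $v$, we have $\psi(S(Q,v))>\kappa$ for intervals $Q$ with arbitrarily large minimum. Fix $n_0>m$ so large that
\[
100\mu((n_0,\infty))<\min(\eta,\kappa)\qquad\text{and}\qquad\sum_{v\text{ negligible}}\psi(S(Q,v))\le\eta
\]
for all finite intervals $Q\subseteq(n_0,\infty)$.

Now fix $j_0$, and choose $n>n_0$ such that $F_{j_0}$ depends only on the coordinates in $(m,n]$. Put $Q^0=(m,n_0]$ and $Q^1=(n_0,n]$. For each non-negligible $v$ choose an interval $Q^v\subseteq(n,\infty)$ with $\psi(S(Q^v,v))>\kappa$. Take $j\ge j_0$ so large that, for each of these finitely many intervals $Q$, we have $Q\subseteq(m,N_j]$ and
\begin{equation}\label{close}
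|\la P_Qx_i^j-x_{i,Q},w\ra|\le1/8\qquad(i\in\N,\ w\in\Sigma^Q),
\end{equation}
and also $100\mu_j(Q)<\min(\eta,\kappa)$ when $Q\ne Q^0$.

We define two sets of words.
\begin{itemize}
\item $C\subseteq\Sigma^{Q^0}$ is the union of $\{\|V_{Q^0}\|_\infty>1/8\}$ and the projections onto $\Sigma^{Q^0}$ of the members of $\cO_j(Q^0)$.
\item $C'\subseteq\Sigma^{(m,n]}$ is the union of $\{V_{Q^1}\notin K\}$, the sets $S(Q^1,v)$ with $v$ negligible, and the projections onto $\Sigma^{(m,n]}$ of the members of $\cO_j(Q^1)$.
\end{itemize}
By (T3), applied with the empty word, and the estimates above,
\[
\psi(C)\le2\cdot16^r\theta+20\theta\qquad\text{and}\qquad\psi(C')\le3\eta .
\]

We show that $F_{j_0}\subseteq C\cup C'$. Let $w\in\Sigma^{(m,n]}$ lie outside $C\cup C'$. Then $w|_{Q^1}\in S(Q^1,v)$ for some non-negligible $v$. Split $(n,N_j]$ into successive intervals $Q^2,Q^3,Q^4$ with $Q^3=Q^v$, where $Q^2$ and $Q^4$ may be empty. We extend $w$ over these intervals in turn. On each such $Q$ we avoid the traps $O(u,Q)$ with $O\in\cO_j(Q)$, where $u$ is the word built so far.
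\begin{itemize}
\item On $Q=Q^2$ and $Q=Q^4$ we use \eqref{restricted} and Claim 1, at level $k+1$, with $\phi=0$ and the vectors $8P_Qx_i^j$. This also gives $|\la P_Qx_i^j,w\ra|\le1/8$.
\item On $Q^3$ the traps to be avoided have total weight less than $\kappa$. By (T1) they do not cover $-S(Q^3,v)$, and we choose $w|_{Q^3}$ in this set.
\end{itemize}
The extended word avoids every member of $\cO_j$. Moreover, the contributions of $Q^1$ and $Q^3$ almost cancel:
\[
\|V_{Q^1}(w|_{Q^1})+V_{Q^3}(w|_{Q^3})\|_\infty\le2/8 .
\]
The interval $Q^0$ contributes at most $1/8$, the intervals $Q^2$ and $Q^4$ contribute at most $2/8$, and the three errors from \eqref{close} contribute at most $3/8$. Hence $|\la x_i^j,w\ra|\le1$ for all $i$. So the extended word is not in $F_j$, and the original word is not in $F_{j_0}$.

We have proved that $\psi(F_{j_0}\setminus C)\le3\eta$. There are only finitely many subsets of $\Sigma^{Q^0}$, so the same $C$ occurs for infinitely many $j_0$. Since $(F_j)$ is increasing, this $C$ works for every $j$. Claim 2 is proved.

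\step{Step 4. Exhaustivity.}
Let $(E_j)$ be a disjoint sequence of clopen sets. Fix $k\ge1$ and $\varepsilon>0$. For $m\ge0$ and $u\in\Sigma^{[1,m]}$, we find a clopen set $H_u\subseteq\Sigma^{(m,\infty)}$ with
\[
\psi_{k,m}(H_u)>\theta_k\qquad\text{and}\qquad\limsup_j\nu\big(E_j\cap(\{u\}\times H_u)\big)\le3^{-m}\varepsilon .
\]
Let $F_j$ be the section of $E_1\cup\dots\cup E_j$ at $u$. If $\psi_{k,m}(F_j)>\theta_k$ for some $j$, take $H_u=F_j$; then the later sets $E_{j'}$ miss $\{u\}\times H_u$. Otherwise, apply Claim 2 with $3\eta=3^{-m}\varepsilon$ and let $H_u$ be the complement of $C$. By \eqref{total}, $\psi_{k,m}(H_u)\ge2\theta_k$ in this case.

Choose $n>m$ such that all the sets $H_u$ depend only on the coordinates in $(m,n]$. They are then $k$-rich subsets of $\Sigma^{(m,n]}$. The set $G=\bigcup_u\{u\}\times H_u$ satisfies $\limsup_j\nu(E_j\cap G)\le\varepsilon$.

Repeat this construction $\ell\ge2$ times, starting at $m=0$ and taking each $n$ as the next $m$. We obtain sets $G_1,\dots,G_\ell$, and the complement of their union is a thin trap of level $k$ with $\ell$ gaps. Therefore
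\[
\limsup_j\nu(E_j)\le\frac1k+\frac{A_k}\ell+\ell\varepsilon .
\]
We let $\varepsilon\to0$, then $\ell\to\infty$, and finally $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Fix an integer $r>s$ and let $\nu$ be given by Theorem \ref{submeasure}. We use the following standard extension theorem (see \cite{Dr} and \cite[\S393]{Fr}). An exhaustive submeasure on the clopen subsets of a Cantor space extends to a submeasure on the Borel sets that is continuous along monotone sequences, and every Borel set can be approximated in submeasure by clopen sets.

Let $Z$ be the lattice of Borel functions on $\Sigma^\N$, modulo $\nu$-null sets, for which
\[
\|f\|_s=\Big(\int_0^\infty\nu(|f|>t)\,st^{s-1}dt\Big)^{1/s}<\infty .
\]
For $0<\lambda<1$, subadditivity of $\nu$ gives
\[
\|f+g\|_s^s\le\lambda^{-s}\|f\|_s^s+(1-\lambda)^{-s}\|g\|_s^s .
\]
Since $p=s/(s+1)$, minimizing in $\lambda$ yields $\|f+g\|_s^p\le\|f\|_s^p+\|g\|_s^p$. The continuity of $\nu$ gives the monotone and dominated convergence theorems. As usual, it follows that $Z$ is complete and that the locally constant functions are dense. So $Z$ is a separable $p$-Banach lattice.

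To prove (2), let $(f_n)$ be a normalized disjoint sequence in $Z_+$; every infinite-dimensional sublattice contains one. Put $f^*(t)=\inf\{a\ge0:\nu(|f|>a)\le t\}$, so that $\|f\|_s^s=\int_0^1(f^*)^s$. The function $f_n^*$ vanishes beyond $\nu(f_n\ne0)$, and these numbers tend to zero. After passing to a subsequence, there are disjoint intervals $I_n\subseteq(0,1)$ with $\int_{I_n}(f_n^*)^s\ge1/2$. Since $(\sum_na_nf_n)^*\ge|a_l|f_l^*$ for every $l$, and $\nu$ is subadditive,
\[
\frac12\sum_n|a_n|^s\le\Big\|\sum_na_nf_n\Big\|_s^s\le\sum_n|a_n|^s .
\]
This proves (2), which is not affected by an equivalent renorming.

For $x\in X_{00}$ put $Tx=\la x,\cdot\ra$. By Theorem \ref{submeasure}(a), $\|Tx\|_s^s\le\frac r{r-s}\|x\|^s$. For a constant $M$ to be chosen, define
\[
\|f\|_Z^p=\inf\Big\{\sum_i\|x_i\|^p+M\|g\|_s^p:\ |f|\le\sum_i|Tx_i|+|g|\Big\},
\]
where the sums are finite, $x_i\in X_{00}$ and $g\in Z$. This is a lattice $p$-norm equivalent to $\|\cdot\|_s$, and $\|Tx\|_Z\le\|x\|$. We show that equality holds when $M$ is large.

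Let $\|x_0\|=1$ and $|Tx_0|\le\sum_{i\ge1}|Tx_i|+|g|$, with all $x_i\ne0$. Suppose that $\sum_{i\ge1}\|x_i\|^p=1-\delta$, where $0<\delta\le1$. We need to prove that $M\|g\|_s^p\ge\delta$.

Choose $\phi\in\Phi$ with $|\la x_0,\phi\ra|=1$, and put $y_i=4\delta^{-1}\|x_i\|^{-p}x_i$ for $i\ge0$. Since $(1-p)r\ge p$, we have $\sum_i\|y_i\|^r\le2(4/\delta)^r$. By Theorem \ref{submeasure}(b), the set on which
\[
|\la x_i,\omega-\phi\ra|\le\frac\delta4\|x_i\|^p\quad\text{for all }i\ge0
\]
has submeasure at least $c/\log(2/\delta)$, where $c>0$ depends only on $r$. Almost everywhere on this set,
\[
|g|\ge|Tx_0|-\sum_{i\ge1}|Tx_i|\ge1-\sum_{i\ge1}\|x_i\|-\frac\delta2\ge\frac\delta2 .
\]
Consequently
\[
\|g\|_s^p\ge\Big(\frac\delta2\Big)^p\Big(\frac c{\log(2/\delta)}\Big)^{p/s}.
\]
Because $p<1$, the right-hand side is at least $\delta/M$ for all $0<\delta\le1$, with a constant $M$ that depends only on $p$ and $r$.

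For this $M$, the map $T$ extends to a linear isometry of $X$ into $(Z,\|\cdot\|_Z)$. By the Banach--Mazur theorem, $X$ contains every separable Banach space isometrically, and (1) follows.
\end{proof}

We close with two questions that our arguments do not decide. A lattice has the \emph{$K_{\infty,1}$ property} of \cite{RT} if there is $C$ such that $\|\bigvee_i|y_i|\|\le C\sup_{a\in Q_n}\|\sum_ia_iy_i\|$ for all $y_1,\dots,y_n$. This follows from the $K_{2,2}$ property, so by Theorem \ref{A} it does not imply L-convexity either.

\begin{prob}
Does the $K_{\infty,1}$ property imply the $K_{2,2}$ property?
\end{prob}

The proof of Theorem \ref{B} uses both a basis and a norming family of functionals.

\begin{prob}
Does every separable quasi-Banach space embed linearly into a quasi-Banach lattice that has no sublattice isomorphic to $c_0$?
\end{prob}

\end{document}
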